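\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\h}{\mathrm{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\tilde{\mathcal{A}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pn}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global well-posedness for 3D incompressible magneto-micropolar fluids without kinematic viscosity, resistivity and spin viscosity in strip domains}
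\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao [arXiv:2605.21927] proved that the 3D incompressible magneto-micropolar system without resistivity and spin viscosity has global classical solutions in a strip, near a uniform field transversal to the walls. That theorem needs a positive kinematic viscosity $\mu$ and an initial field that is frozen to the uniform one. We remove both assumptions. For the same class of data we prove global well-posedness for $\mu\geqslant0$, with a smallness threshold that stays fixed as $\mu\to0$. When $\mu=0$, energy is dissipated only through the difference between the spin and half the vorticity. The solutions still decay algebraically, at rates that are optimal for the linearized problem, and the limit $\mu\to0$ holds uniformly for all time with the optimal error $O(\mu)$. For smoother initial fields the frozen condition can be dropped, and the field then relaxes to a nearby magnetostatic equilibrium.

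\medskip
\noindent\emph{Keywords:} Magneto-micropolar fluids; Zero kinematic viscosity; Global well-posedness; Time decay; Vanishing viscosity limit.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In Eringen's theory of micropolar fluids \cite{Er}, each particle carries a spin $\tilde w$ in addition to its velocity $\tilde u$. If the fluid is incompressible and perfectly conducting, and the spin does not diffuse, the motion obeys
\begin{equation}\label{euler}
\begin{cases}
\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde p-(\mu+\chi)\Delta\tilde u=\tilde B\cdot\nabla\tilde B+2\chi\nabla\times\tilde w,\\
\tilde B_t+\tilde u\cdot\nabla\tilde B=\tilde B\cdot\nabla\tilde u,\\
\tilde w_t+\tilde u\cdot\nabla\tilde w+4\chi\tilde w=2\chi\nabla\times\tilde u,\\
\dv\tilde u=\dv\tilde B=0.
\end{cases}
\end{equation}
Here $\tilde p$ is the total pressure, $\mu\geqslant0$ is the kinematic viscosity and $\chi>0$ is the micro-rotation viscosity. The permeability constant has been absorbed into the magnetic field $\tilde B$. We work in $\Omega:=\mathbb R^2\times(0,1)$ with
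\begin{equation}\label{ibc}
(\tilde u,\tilde B,\tilde w)|_{t=0}=(\tilde u^0,\tilde B^0,\tilde w^0),\qquad\tilde u|_{\partial\Omega}=0,
\end{equation}
near a constant field $\bar B$ with $\bar B_3\neq0$.

For viscous non-resistive MHD, Tan--Wang \cite{TW} solved this problem by the two-tier energy method of Guo--Tice \cite{GT}; see \cite{JJ} for the underlying stabilizing mechanism. For \eqref{euler}, global small solutions were obtained by Lin--Xiang \cite{LX} in a 2D strip, by Zhai--Wu--Xu \cite{ZWX} in a periodic box, and by Ai--Duan--Tan \cite{ADT} in $\mathbb R^2$. Feng--Hong--Zhu \cite{FHZ} treated the compressible system in a 3D strip. The work closest to ours is that of Zhao \cite{Z1}, who proved global well-posedness of \eqref{euler}--\eqref{ibc} for each fixed $\mu>0$. Its data are small in $H^6\times H^5\times H^5$ in Lagrangian variables, and $\tilde B^0$ is frozen to $\bar B$. The companion paper \cite{Z2} treats $\tilde B=0$, again with $\mu>0$.

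The role of $\mu$ is visible in the rate at which \eqref{euler} dissipates energy:
\begin{equation}\label{diss}
\mu\|\nabla\tilde u\|_{L^2}^2+\chi\|\nabla\times\tilde u-2\tilde w\|_{L^2}^2 .
\end{equation}
For $\mu>0$ this controls $\nabla\tilde u$ and $\tilde w$, and both the tangential and the normal estimates of \cite{Z1} rest on this coercivity. For $\mu=0$ the term $\chi\Delta\tilde u$ still regularizes over short times. However, \eqref{diss} then vanishes for \emph{every} velocity field as soon as $\tilde w=\frac12\nabla\times\tilde u$. Shang \cite{Sh} recently obtained global solutions with $\mu=0$ on $\mathbb T^3$, assuming a positive spin viscosity. In the non-resistive case that result also requires a Diophantine field with $|\bar B|^2<\chi<2$.

We know of no earlier 3D global stability result in which the kinematic viscosity, the resistivity and the spin viscosity all vanish. This paper proves one, with estimates that are uniform as $\mu\to0$.

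\subsection{Reformulation in Lagrangian coordinates}

We call $B$ an \emph{equilibrium} if $\dv B=0$ and $B\cdot\nabla B=\nabla P$ for some $P$. Put
\[
D:=B\cdot\nabla,\qquad M:=\nabla^2P,\qquad L:=-D^2+M .
\]
The setting of \cite{Z1} is $B=\bar B$, $P=0$. We allow nonconstant $B$ in order to remove the frozen condition later.

Let $\zeta=y+\eta$ solve $\zeta_t=\tilde u(\zeta,t)$, starting from a volume-preserving diffeomorphism $\zeta^0=y+\eta^0$ that fixes $\partial\Omega$ pointwise. We say that $\tilde B^0$ is \emph{frozen to} $B$ if
\begin{equation}\label{frozen}
\tilde B^0\circ\zeta^0=D\zeta^0 .
\end{equation}
The induction equation then gives $\tilde B\circ\zeta=D\zeta$ at all times, so that $(\tilde B\cdot\nabla\tilde B)\circ\zeta=\nabla P+D^2\eta$.

Let $\A=\A(\eta)$ be the cofactor matrix of $\nabla\zeta=(\partial_j\zeta_i)$, and let $\At:=\A-\mathbb I$. Thus $\At$ is a polynomial in $\nabla\eta$ without constant term, $\partial_j\A_{ij}=0$, and $\A=(\nabla\zeta)^{-\top}$ when $\det\nabla\zeta=1$. A subscript $\A$ on a differential operator means that $\partial_i$ is replaced by $\A_{ij}\partial_j$, and similarly for $\At$.

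Set $(u,w):=(\tilde u,\tilde w)\circ\zeta$ and write $\tilde p\circ\zeta=P+\eta\cdot\nabla P+q$. Then $\nabla_{\A}(\tilde p\circ\zeta)=\nabla P+\A(\nabla q+M\eta)$. Since $\dv_{\A}u=0$, the spin equation gives
\[
-\chi\Delta_{\A}u-2\chi\nabla_{\A}\times w=\tfrac12\nabla_{\A}\times w_t .
\]
Hence \eqref{euler}--\eqref{ibc} becomes
\begin{equation}\label{lag}
\begin{cases}
u_t+\A(\nabla q+M\eta)-\mu\Delta_{\A}u+\frac12\nabla_{\A}\times w_t=D^2\eta,\qquad\eta_t=u,\\
w_t+4\chi w=2\chi\nabla_{\A}\times u,\qquad\det\nabla\zeta=1,\\
\eta|_{\partial\Omega}=0,\qquad(\eta,u,w)|_{t=0}=(\eta^0,u^0,w^0).
\end{cases}
\end{equation}

\subsection{Perturbed form}

Differentiating $\det(\mathbb I+s\nabla\eta)$ in $s$ shows that
\begin{equation}\label{Gdef}
\det\nabla\zeta-1=\dv(\eta+G),\qquad G:=\int_0^1\At(s\eta)^\top\eta\,\mathrm ds .
\end{equation}
Let $\psi:=-\mathcal BG$, where $\mathcal B$ is the operator of Lemma \ref{lem:B}. It satisfies $\dv\mathcal BG=\dv G$ and $\mathcal BG|_{\partial\Omega}=0$. For $\xi:=\eta-\psi$, the equations in \eqref{lag} are equivalent to
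\begin{equation}\label{lin}
\begin{cases}
v_t+\nabla q-\mu\Delta v+\frac12\nabla\times w_t+L\xi=f,\qquad\xi_t=v,\\
w_t+4\chi w=2\chi\nabla\times v+h,\\
\dv\xi=0,\qquad\xi|_{\partial\Omega}=0,
\end{cases}
\end{equation}
with
\begin{equation}\label{fh}
\begin{aligned}
f&:=\mu\,\partial_i\big((\A^\top\A-\mathbb I)_{ij}\partial_ju\big)-\At(\nabla q+M\eta)-\tfrac12\nabla_{\At}\times w_t-\psi_{tt}+\mu\Delta\psi_t-L\psi,\\
h&:=2\chi(\nabla_{\At}\times u+\nabla\times\psi_t).
\end{aligned}
\end{equation}
We write $U:=(\eta,w,\nabla q)$, $V:=(\xi,w,\nabla q)$ and $\Psi(U):=(\psi,0,0)$, so that $U=V+\Psi(U)$.

\medskip
Section \ref{sec:main} states the results. Section \ref{sec:pre} estimates the nonlinear terms, and Section \ref{sec:energy} contains the energy estimates for \eqref{lin}. The theorems are proved in Section \ref{sec:proof}. Standard tools are collected in the appendix.

\section{Main results}\label{sec:main}

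We fix $\chi>0$, $\mu_0>0$, a constant vector $\bar B$ with $\bar B_3\neq0$, and an even integer $k\geqslant4$. The following notation is used throughout.

(1) Basic notation. The constants $c,C$ and those implied by $\lesssim$ and $\approx$ depend only on $\chi,\mu_0,\bar B,k$. \emph{They never depend on $\mu\in[0,\mu_0]$.} The subscript $\h$ refers to the two horizontal directions. We put $\Lambda:=(1-\Delta_\h)^{1/2}$, $\jb t:=1+t$ and $I_n:=[n,n+1]$ for $n=0,1,2,\dots$

(2) Spaces. We write $H^m:=H^m(\Omega)$, $H^m_0:=H^m\cap H^1_0$ and $\V:=\{\phi\in H^1_0:\dv\phi=0\}$. The Leray projection is $\mathbb P$.

(3) Norms. The norm of $H^m$ is $\|\cdot\|_m$. The space $H^{j,m}$ has norm $\|a\|_{j,m}:=\|\Lambda^ja\|_m$. We set
\[
(a,b)_j:=\int_\Omega\Lambda^ja\cdot\Lambda^jb\,\mathrm dy,\qquad
\pn a_{j,m}:=\sum_{0\leqslant 2i\leqslant j}\|\partial_t^ia\|_{j-2i+m},
\]
where the integral is read as a duality when necessary.

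(4) Functionals. For $0\leqslant j\leqslant k$ and $U=(\eta,w,\nabla q)$ with $u=\eta_t$, let
\begin{align*}
\mathcal E_j[U]&:=\pn{(D\eta,u,w)}_{j,1}+\mu\|\eta\|_{j+2},\\
\mathcal D_j[U]&:=\pn u_{j,2}+\pn{(D\eta,w,w_t)}_{j,1}+\pn{(u_t,\nabla q)}_{j,0}.
\end{align*}

(5) The total functional. For a function $a(t)$ put
\[
|a|_b^2:=\sup_n\int_{I_n}\jb t^ba^2\,\mathrm dt+\mu\int_0^\infty\jb t^ba^2\,\mathrm dt,
\]
and define
\[
\mathcal G[U]:=\sum_{j=0}^k\Big(\sup_{t\geqslant0}\jb t^{(k-j)/2}\mathcal E_j[U]+\big|\mathcal D_j[U]\big|_{k-j}\Big).
\]

As usual, the data determine the initial values of $\partial_t^iu$ and $\partial_t^iw$ for $i\leqslant k/2$, and of $\partial_t^i\nabla q$ for $i<k/2$. They are computed recursively from the evolution equations in \eqref{lag} and the relation $(\mathbb I-\mathbb P)(\A^\top u)=0$. At each step one inverts $(\mathbb I-\mathbb P)\A^\top\A$ on gradients, and this operator is close to the identity when $\eta^0$ is small.

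\begin{thm}\label{thm1}
There are $\epsilon_0,\delta>0$, independent of $\mu$, with the following property. Let $0\leqslant\mu\leqslant\mu_0$. Let $B=\bar B$, or more generally let $B$ be an equilibrium with $\|B-\bar B\|_{C^{k+4}(\overline\Omega)}\leqslant\epsilon_0$. Suppose that $(\eta^0,u^0,w^0)\in H_0^{k+2}\times H_0^{k+1}\times H^{k+1}$ satisfies
\begin{itemize}
\item[(1)] $\det(\mathbb I+\nabla\eta^0)=1$ and $\dv_{\A(\eta^0)}u^0=0$;
\item[(2)] $\partial_t^iu|_{t=0}=0$ on $\partial\Omega$ for $1\leqslant i\leqslant k/2$;
\item[(3)] $\I:=\|\eta^0\|_{k+2}+\|(u^0,w^0)\|_{k+1}\leqslant\delta$.
\end{itemize}
Then \eqref{lag} has a unique global solution with $\mathcal D_k\in L^2_{\rm loc}[0,\infty)$, and $\mathcal G[U]\lesssim\I$. In particular,
\begin{equation}\label{decay}
\|(D\eta,u,w)(t)\|_{j+1}+\mu\|\eta(t)\|_{j+2}\lesssim\I\,\jb t^{-(k-j)/2}\qquad(0\leqslant j\leqslant k).
\end{equation}
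\end{thm}

\begin{rem}
For $k=4$ and $B=\bar B$, conditions (1)--(3) are those of \cite[Theorem 2.1]{Z1}. If $\mu>0$, then by \eqref{timetrace} $\mathcal G^2$ bounds the total energy of \cite{Z1}, with a constant depending on $\mu$. So Theorem \ref{thm1} contains that theorem, makes its threshold independent of $\mu\leqslant\mu_0$, and adds the case $\mu=0$.
\end{rem}

\begin{thm}\label{thm2}
Let $U^{[\mu]}$ be the solutions of Theorem \ref{thm1} for fixed $B$ and fixed data that satisfy (2) for the viscosities $\mu$ and $0$. Then
\[
d:=\sup_{t\geqslant0}\mathcal E_0[U^{[\mu]}-U^{[0]}]+\sup_n\big\|\mathcal D_0[U^{[\mu]}-U^{[0]}]\big\|_{L^2(I_n)}\lesssim\mu\I .
\]
More generally, let the two solutions have different data, each admissible for its own viscosity and of size at most $\I\leqslant\delta$. Then $d\lesssim\mu\I+d_0$, where $d_0$ is the distance between the data in $H^2\times H^1\times H^1$.
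\end{thm}

\begin{rem}
The second form is included because condition (2) depends on $\mu$. By interpolation with \eqref{decay}, $(D\eta,u,w)$ converges in $H^k$, uniformly for $t\geqslant0$, as $\mu+d_0\to0$. The order $\mu$ is optimal unless $u^{[0]}\equiv0$. Indeed, subtracting the momentum equations gives $\mu\|\Delta_{\A}u^{[0]}\|_{L^2(I_n;L^2)}\leqslant C_nd$.
\end{rem}

For $B=\bar B$, condition \eqref{frozen} forces $\tilde B^0$ to have the same normal trace as $\bar B$, and its field lines to have the same end points. The next theorem makes no such restriction.

\begin{thm}\label{thm3}
There is $\delta_1>0$ such that the following holds for all $\mu\in[0,\mu_0]$. Suppose that $\dv\tilde u^0=\dv\tilde B^0=0$, that $\partial_t^i\tilde u|_{t=0}=0$ on $\partial\Omega$ for $0\leqslant i\leqslant k/2$, and that
\[
\I_1:=\|(\tilde u^0,\tilde w^0)\|_{k+1}+\|\tilde B^0-\bar B\|_{k+6}\leqslant\delta_1 .
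\]
Then \eqref{euler}--\eqref{ibc} has a unique global classical solution with $(\tilde u,\tilde B-\bar B,\tilde w)$ bounded in $H^{k+1}$. There is an equilibrium $B$, depending only on $\tilde B^0$, such that $\|B-\bar B\|_{k+6}\lesssim\I_1$ and
\[
\|(\tilde u,\tilde B-B,\tilde w)(t)\|_{j+1}\lesssim\I_1\jb t^{-(k-j)/2}\qquad(0\leqslant j\leqslant k).
\]
\end{thm}

Finally, at the linear level, the rates in \eqref{decay} are sharp, the weight $\mu$ cannot be dropped, and transversality is necessary for a decay rate.

\begin{pro}\label{pro:sharp}
Consider \eqref{lin} with $\mu=0$, $B=\bar B$ and $f=h=0$. Let $\I$ be the norm of the data as in (3), and let $T$ be large.
\begin{itemize}
\item[(1)] There is a smooth nonzero solution with $\|(D\xi,v,w)(T)\|_{j+1}\gtrsim T^{-(k-j)/2}\I$ for $0\leqslant j\leqslant k$. There is also one with $\|\xi(T)\|_{k+2}\gtrsim T\I$.
\item[(2)] If instead $\bar B_3=0$, there is a smooth nonzero solution with $\|(D\xi,v,w)(T)\|_0\gtrsim\I$.
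\end{itemize}
\end{pro}

We do not claim that the regularity of the data is minimal. Global existence for $\mu=0$ and $\bar B_3=0$ is not decided here.

\medskip
We now outline the proof. From \cite{GT,TW,FHZ,Z1} we take the Lagrangian framework and the pairing of a bounded high norm with a decaying low norm. The div-curl treatment of $w$ comes from \cite{FHZ,Z1}. Three further points are needed when $\mu=0$.

First, the missing dissipation is produced by cross terms, in the spirit of \cite{SK}. The main one is
\[
\int v\cdot\xi\,\mathrm dy-2\int w\cdot\nabla\times\xi\,\mathrm dy .
\]
Its second part has the opposite sign to the corresponding term in \cite{Z1}. Together with the Poincar\'e inequality along field lines, it converts the control of $w_t$ given by \eqref{diss} into control of $D\xi$, $\nabla v$ and $w$. The cost is one horizontal derivative.

Second, the normal derivatives solve a $2\times2$ system of ordinary differential equations. Its energy form degenerates at $\mu=0$, but its eigenvalues stay in the open left half-plane because $\bar B_3\neq0$.

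Third, $\|\eta\|_{k+2}$ may grow linearly in time. When the micro-rotation force is written as in \eqref{lag}, this norm enters $f$ only with a factor $\mu$. It does enter $h$, but $h$ is paired with the dissipation and only has to be square integrable in time. This is why the regularity assumed in \cite{Z1} still suffices.

\section{Preliminaries}\label{sec:pre}

From now on $B$ is as in Theorem \ref{thm1}, with $\epsilon_0$ small.

\subsection{Estimates involving $D$ and $\dv\eta$}

Define $X$ by $\partial_3X=(B/B_3)\circ X$ and $X(y_\h,0)=(y_\h,0)$. Then $X$ is a diffeomorphism of $\overline\Omega$ with $X_3=y_3$, and it differs from a linear map by $O(\epsilon_0)$ in $C^{k+4}$. Composition with $X$ preserves the norms $\|\cdot\|_{j,m}$ up to constants, for $j,m\geqslant0$ and $j+m\leqslant k+4$. Moreover,
\begin{equation}\label{straight}
(Da)\circ X=(B_3\circ X)\,\partial_3(a\circ X).
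\end{equation}

\begin{lem}
Let $\xi$ and $\phi$ vanish on $\partial\Omega$, and let $j,m\geqslant0$ with $j+m\leqslant k+1$. Then
\begin{gather}
\|\xi\|_{j,m}+\|\nabla\xi\|_{j-1,m}\lesssim\|D\xi\|_{j,m},\label{poin}\\
|(L\xi,\phi)_j-(D\xi,D\phi)_j|\lesssim\epsilon_0\|D\xi\|_{j,0}\|D\phi\|_{j,0}.\label{Lform}
\end{gather}
\end{lem}

\begin{proof}
Integrating \eqref{straight} from $y_3=0$ bounds $\|\xi\|_{j,m}$. The bound for $\nabla\xi$ then follows from
\begin{equation}\label{d3}
\partial_3\xi=B_3^{-1}D\xi-\sum_{i=1,2}\big(\partial_i(B_i\xi/B_3)-\xi\,\partial_i(B_i/B_3)\big).
\end{equation}
The product $(\cdot,\cdot)_j$ is a positive combination of the products $(\partial_\h^\alpha\cdot,\partial_\h^\alpha\cdot)_0$ with $|\alpha|\leqslant j$. We have $\|[\partial_\h^\alpha,D]\phi\|_0\lesssim\epsilon_0\|\nabla\phi\|_{j-1,0}$. Also, $[\partial_\h^\alpha,D]D\xi$ is the divergence of a tensor whose $H^{1,0}$ norm is at most $C\epsilon_0\|D\xi\|_{j,0}$. Its pairing with $\partial_\h^\alpha\phi$ is therefore at most $C\epsilon_0\|D\xi\|_{j,0}\|\nabla\phi\|_{j-1,0}$. Since $D$ is skew-symmetric and $\|M\|_{C^{k+2}}\lesssim\epsilon_0$, \eqref{Lform} follows from \eqref{poin}.
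\end{proof}

\begin{lem}\label{lem:B}
There is a bounded linear operator $\mathcal B$ on $L^2(\Omega)^3$ with the following properties. Let $G\in H^1_0$ and $g:=\dv G$. Then $\mathcal BG\in H^1_0$, $\dv\mathcal BG=g$, and $\mathcal BG=0$ if $g=0$. For $m\geqslant0$,
\begin{equation}\label{B1}
\|\mathcal BG\|_{m+1}\lesssim\|g\|_m+\|G\|_0 .
\end{equation}
If in addition $g|_{\partial\Omega}=0$, then for $m\leqslant k$, and for every fixed $m$ when $B=\bar B$,
\begin{equation}\label{B2}
\|D\mathcal BG\|_{m+1}\lesssim\|(g,Dg)\|_m+\|G\|_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\nabla\pi:=(\mathbb I-\mathbb P)G$. Both $\nabla_\h\pi$ and $\Lambda^{-1}\partial_3\nabla_\h\pi$ lie in $L^2$, so $\nabla_\h\pi$ has traces $a^0,a^1\in H^{-1/2}(\mathbb R^2)$ on the two walls. For every $m\geqslant0$ their $H^{m-1/2}$ norms are at most $C\|\nabla\pi\|_m$. Take $\varphi\in C_c^\infty([0,1))$ equal to $1$ near $0$, and put
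\[
\Theta:=y_3\varphi(y_3\Lambda)a^0+(y_3-1)\varphi((1-y_3)\Lambda)a^1,\qquad
\mathcal BG:=\nabla\pi-(\partial_3\Theta,-\dv_\h\Theta).
\]
Plancherel's theorem gives $\|\nabla\Theta\|_m\lesssim\|\nabla\pi\|_m$. The subtracted field is divergence free and equals $(\nabla_\h\pi,0)$ on $\partial\Omega$. For $G\in H^1_0$ we have $\partial_3\pi|_{\partial\Omega}=0$. With Lemma \ref{A:stokes}, this proves everything except \eqref{B2}. Note also that $\mathcal B$ fixes every gradient that belongs to $H^1_0$.

Suppose now that $g|_{\partial\Omega}=0$, and let $\varpi:=y_3(1-y_3)$. The formula
\[
(g\circ X)/y_3=\int_0^1\big(\partial_3(g\circ X)\big)(y_\h,sy_3)\,\mathrm ds
\]
and its analogue at $y_3=1$ give the Hardy inequality $\|g/\varpi\|_m\lesssim\|Dg\|_m$. Solve $\Delta\phi=g/\varpi$ with $\phi\in H_0^{m+2}$, and set $\pi_1:=\varpi\phi$. Then $\nabla\pi_1\in H^{m+1}_0$, and
\[
\Delta\pi_1=g+g_1,\qquad g_1:=2\varpi'\partial_3\phi+\varpi''\phi\in H^{m+1}.
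\]
The function $D\pi_1$ vanishes on $\partial\Omega$, and $\Delta D\pi_1=Dg+Dg_1+[\Delta,D]\pi_1\in H^m$. Hence $D\pi_1\in H^{m+2}$, and so $D\nabla\pi_1\in H^{m+1}$. Finally, $\mathcal BG=\nabla\pi_1+\mathcal B(G-\nabla\pi_1)$, and the last term lies in $H^{m+2}$ by \eqref{B1}. All these norms are bounded by the right side of \eqref{B2}.
\end{proof}

We apply the lemma to the field $G$ in \eqref{Gdef}. Here $g=\dv G$ is a sum of minors of $\nabla\eta$ of orders two and three. It vanishes on $\partial\Omega$, where $\nabla\eta$ has rank at most one. Moreover $\dv G_t=\dv(\At^\top u)=\dv_{\At}u$, so $\psi_t=-\mathcal B(\At^\top u)$. Consequently, for $j\leqslant k$ and $m=0,1$,
\begin{equation}\label{psi}
\begin{aligned}
\pn{D\psi}_{j,1}&\lesssim\pn{(g,Dg,G)}_{j,0},&\|\psi\|_{j+2}&\lesssim\|g\|_{j+1}+\|G\|_0,\\
\pn{\psi_t}_{j,m+1}&\lesssim\pn{\dv_{\At}u}_{j,m}+\pn{\At^\top u}_{j,0},\qquad&\pn{\psi_{tt}}_{j,0}&\lesssim\pn{\partial_t(\At^\top u)}_{j,0}.
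\end{aligned}
\end{equation}

\subsection{Estimates involving the nonlinear terms}

Write $\omega_s:=\jb n^{-(k-s)/2}$. Let $\X$ be the Banach space of all $U=(\eta,w,\nabla q)$ with $\eta|_{\partial\Omega}=0$ and finite norm
\[
\|U\|_\X:=\|\eta(0)\|_{k+2}+\mathcal G[U].
\]
Let $\Y$ be the space of pairs $(f,h)$ with finite norm
\[
\|(f,h)\|_\Y:=\sup_{n\geqslant0,\ 0\leqslant j\leqslant k}\omega_j^{-1}\Big(\jb n^{9/8}\big\|\pn f_{j,0}\big\|_{L^2(I_n)}+\jb n^{5/8}\big\|\pn h_{j,1}\big\|_{L^2(I_n)}\Big).
\]

\begin{lem}\label{lem:non}
If $\|U\|_\X\leqslant\varepsilon\leqslant1$, the terms \eqref{fh} satisfy $\|(f,h)\|_\Y+\|\Psi(U)\|_\X\lesssim\varepsilon^2$. On this ball the map $U\mapsto(f,h,\Psi)$ has Lipschitz constant at most $C\varepsilon$.
\end{lem}

\begin{proof}
Consider the two lists
\begin{equation}\label{lists}
\eta,\ \nabla\eta,\ D\nabla\eta,\ u,\ \nabla u,\ \mu\nabla^2\eta\qquad\text{and}\qquad u_t,\ \nabla q,\ \nabla w_t,\ \nabla^2u .
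\end{equation}
Let $\partial^\beta$ be a space-time derivative, with $\partial_t$ counted twice in $|\beta|$. By \eqref{poin} and interpolation in space, every entry $a$ satisfies
\begin{equation}\label{entry}
\|\partial^\beta a\|_s\lesssim\varepsilon\,\omega_{|\beta|+s}\qquad(s\geqslant0\text{ real},\ |\beta|+s\leqslant k).
\end{equation}
This holds in $L^\infty(I_n)$ for the first list and in $L^2(I_n)$ for the second.

\emph{Regular products.} Call a product of two or more entries regular if at most one factor comes from the second list. For two factors, consider $\partial^\beta a\,\partial^{\beta'}a'$ with $|\beta|+|\beta'|\leqslant j$. Put the factor with fewer derivatives in $H^{7/4}\subset L^\infty$, which is allowed because $k/2+7/4\leqslant k$. This gives
\begin{equation}\label{regular}
\pn{aa'}_{j,0}\lesssim\varepsilon^2\omega_j\omega_{7/4}\leqslant\varepsilon^2\omega_j\jb n^{-9/8}
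\end{equation}
in $L^2(I_n)$, and in $L^\infty(I_n)$ if both factors come from the first list. By iteration, \eqref{regular} holds for all regular products.

\emph{Singular products.} These are $\nabla^2\eta\,\nabla u$ times a polynomial in $\nabla\eta$. We claim that
\begin{equation}\label{singular}
\big\|\pn{\nabla^2\eta\,\nabla u}_{j,0}\big\|_{L^2(I_n)}\lesssim\varepsilon^2\omega_j\jb n^{-5/8}.
\end{equation}
Consider $\partial^\beta\nabla^2\eta\,\partial^{\beta'}\nabla u$, and suppose first that $|\beta|<k$. If $|\beta'|\leqslant k-2$, put the second factor in $H^{7/4}$. Otherwise $|\beta|\leqslant1$, and we put the first factor there. In both cases \eqref{entry}, applied to $\nabla\eta$ and $\nabla u$, gives the bound $\varepsilon^2\omega_j\omega_{11/4}\leqslant\varepsilon^2\omega_j\jb n^{-5/8}$.

If $|\beta|=k$, then $j=k$ and $\beta'=0$. Integrating $\eta_t=u$ gives $\|\partial^\beta\nabla^2\eta\|_0\lesssim\varepsilon\jb n$ on $I_n$. Interpolation between $\mathcal D_0$ and $\mathcal D_k$ gives
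\begin{equation}\label{lip}
\|\nabla u\|_{L^2(I_n;L^\infty)}\lesssim\|u\|_{L^2(I_n;H^{2+3/4})}\lesssim\varepsilon\,\omega_{3/4}\leqslant\varepsilon\jb n^{-13/8}.
\end{equation}
This proves \eqref{singular}. By the argument for \eqref{regular}, further factors $\nabla\eta$ preserve the bound.

By \eqref{fh} and \eqref{psi}, $\pn f_{j,0}$ is controlled by regular products, and $\mathcal E_j[\Psi]$ by regular products from the first list. The quantities $\pn h_{j,1}$ and $\mathcal D_j[\Psi]$ are controlled by regular and singular products. Also $\|\psi(0)\|_{k+2}\lesssim\|\eta(0)\|_{k+2}^2$. Since $\jb n^{-5/8}$ is square summable, the first assertion follows. The map is a polynomial of fixed degree without constant or linear part, so the Lipschitz bound follows by polarization.
\end{proof}

\section{A priori energy estimates}\label{sec:energy}

In this section $f$ and $h$ are given functions. With $\nu:=\mu+\chi$, the first equation of \eqref{lin} reads
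\begin{equation}\label{stokes}
v_t-\nu\Delta v+\nabla q=-L\xi+2\chi\nabla\times w+f-\tfrac12\nabla\times h .
\end{equation}
Let $0\leqslant l\leqslant k$. Suppose that the data lie in $(H^{l,2}\cap\V)\times(H^{l,1}\cap\V)\times H^{l,1}$ and that $(f,h)\in L^2_{\rm loc}(H^{l,0}\times H^{l,1})$. Since $\xi$ and $w$ are time integrals of $v$ and $\nabla v$, up to given terms, they are small perturbations in \eqref{stokes} on short intervals. Lemma \ref{A:stokes} therefore gives a unique global solution with
\[
v\in L^2_{\rm loc}H^{l,2},\qquad v_t,\nabla q\in L^2_{\rm loc}H^{l,0},\qquad w\in H^1_{\rm loc}H^{l,1}.
\]
After mollification, this regularity justifies the identities below for $0\leqslant j\leqslant l$.

\subsection{Energy estimates for the horizontal derivatives}

Define $\mathcal Z:L^2\to\V$ by $(\nabla\mathcal Zw,\nabla\phi)_0=2(w,\nabla\times\phi)_0$ for all $\phi\in\V$. This operator commutes with $\Lambda$. Set
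\[
z:=\mathcal Zw,\qquad r:=v-z,\qquad w^\perp:=w-\tfrac12\nabla\times z,\qquad\sigma:=\mu v+\tfrac14z_t .
\]
On $\V$ we have $(\nabla\times v,\nabla\times\phi)_0=(\nabla v,\nabla\phi)_0$. Hence $w^\perp$ is orthogonal to $\nabla\times\V$, and $\|w\|_{i,0}^2=\frac14\|\nabla z\|_{i,0}^2+\|w^\perp\|_{i,0}^2$. System \eqref{lin} gives
\begin{gather}
(v_t,\phi)_i+(\nabla\sigma,\nabla\phi)_i+(L\xi,\phi)_i=(f,\phi)_i\qquad(\phi\in\V\cap H^{i,1},\ i\leqslant l+1),\label{weak}\\
z_t=4\chi r+\mathcal Zh,\qquad w^\perp_t+4\chi w^\perp=h-\tfrac12\nabla\times\mathcal Zh .\label{zt}
\end{gather}
We introduce
\begin{align*}
\sE_j&:=\|(D\xi,v,w,\mu\nabla\xi)\|_{j+1,0}^2+\|\nabla v\|_{j,0}^2,\\
\sP_j&:=\|(\nabla r,w^\perp,\sqrt\mu\,\nabla v)\|_{j+1,0}^2,\\
\sQ_j&:=\|(D\xi,\nabla v,v_t)\|_{j,0}^2+\|(Dv,\sqrt\mu\,D\xi)\|_{j+1,0}^2,\\
\sF_j&:=\|f\|_{j,0}\sE_j^{1/2}+\|f\|_{j,0}^2+\|h\|_{j,1}^2 .
\end{align*}
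Here $\sP_j$ is the physical dissipation, and $\sQ_j$ is the part that has to be recovered. From \eqref{zt}, \eqref{poin} and $v=z+r$ we obtain
\begin{equation}\label{basic}
\|(w_t,\nabla z_t,\nabla\sigma)\|_{j+1,0}^2\lesssim\sP_j+\|h\|_{j,1}^2,\qquad
\|v\|_{j+1,1}^2\lesssim\sE_j+\sP_j,
\end{equation}
and, for $j\geqslant1$,
\begin{equation}\label{hier}
\sE_{j-1}\lesssim\sP_j+\sQ_j .
\end{equation}

\begin{lem}\label{lem:H1}
There is a functional $\mathcal H_j\approx\|(D\xi,v,w)\|_{j+1,0}^2$ such that
\[
\ddt\mathcal H_j+c\sP_j\lesssim\epsilon_0\sQ_j+\sF_j .
\]
\end{lem}

\begin{proof}
We differentiate in the coordinates $X$. Define the Piola transform
\[
\hat\phi:=(\det\nabla X)(\nabla X)^{-1}\phi\circ X .
\]
It maps $\V$ onto $\V$. For $i\leqslant k+1$ it preserves $\|\cdot\|_{i,0}$ and $\|\cdot\|_{i,1}$ up to constants. By \eqref{straight} and Poincar\'e's inequality, $\|\partial_3\hat\phi\|_{i,0}\approx\|D\phi\|_{i,0}$. Equation \eqref{weak} with $i=0$ becomes
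\[
\mathfrak m(\hat v_t,\phi)+\mathfrak g(\hat\sigma,\phi)+\mathfrak a(\hat\xi,\phi)=((\nabla X)^\top f\circ X,\phi)_0\qquad(\phi\in\V).
\]
The three forms are symmetric. Their integrands involve $\phi$, $(\phi,\nabla\phi)$ and $(\phi,\partial_3\phi)$ respectively, and the associated quadratic forms are equivalent to $\|\phi\|_0^2$, $\|\nabla\phi\|_0^2$ and $\|\partial_3\phi\|_0^2$. Their coefficients differ from constants by $O(\epsilon_0)$ in $C^{k+2}$.

Apply $\partial_\h^\alpha$ with $|\alpha|\leqslant j+1$, write $v^\alpha:=\partial_\h^\alpha\hat v$ and so on, and test with $v^\alpha=z^\alpha+r^\alpha$. By \eqref{zt}, the principal terms are
\[
\frac12\ddt\Big(\mathfrak m(v^\alpha,v^\alpha)+\tfrac14\mathfrak g(z^\alpha,z^\alpha)+\mathfrak a(\xi^\alpha,\xi^\alpha)\Big)
+\mu\,\mathfrak g(v^\alpha,v^\alpha)+\chi\,\mathfrak g(r^\alpha,r^\alpha)+\tfrac14\mathfrak g((\mathcal Zh)^\alpha,r^\alpha).
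\]
The forcing term is at most $C\|f\|_{j,0}\|v\|_{j+1,1}$.

The commutators vanish when $B=\bar B$. In general each of them has a derivative on a coefficient. In those coming from $\mathfrak g$ we move one horizontal derivative off $v^\alpha$. Their sum is then at most
\[
C\epsilon_0\big(\|v_t\|_{j,0}\|v\|_{j+1,0}+\|\sigma\|_{j+1,1}\|v\|_{j,1}+\|D\xi\|_{j,0}\|Dv\|_{j+1,0}\big)\lesssim\epsilon_0(\sP_j+\sQ_j+\sF_j).
\]
Sum over $\alpha$ and add the identity
\[
\tfrac12\ddt\|w^\perp\|_{j+1,0}^2+4\chi\|w^\perp\|_{j+1,0}^2=(h,w^\perp)_{j+1}.
\]
The lemma follows from \eqref{basic} and Young's inequality.
\end{proof}

\begin{lem}\label{lem:H2}
There is a functional $\mathcal L_j\approx\sE_j$ such that
\begin{equation}\label{lyap}
\ddt\mathcal L_j+c(\sP_j+\sQ_j)\lesssim\sF_j .
\end{equation}
\end{lem}

\begin{proof}
Put $R:=\sP_j+\sF_j$. We use \eqref{Lform} and \eqref{basic} throughout.

\textbf{Step 1. Estimates for $D\xi$ and $\nabla v$.} Let $K_1:=(v,\xi)_j-(\nabla z,\nabla\xi)_j$. Taking $\phi=\xi$ and $i=j$ in \eqref{weak}, and using $z=v-r$, we find
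\[
\ddt K_1+(L\xi,\xi)_j+\|\nabla v\|_{j,0}^2-\|v\|_{j,0}^2=(f,\xi)_j+(\nabla r,\nabla v)_j-(\nabla(\sigma+z_t),\nabla\xi)_j .
\]
In the strip, $\|v\|_{j,0}\leqslant\pi^{-1}\|\nabla v\|_{j,0}$. By \eqref{poin}, the last term is at most
\[
\|\nabla(\sigma+z_t)\|_{j+1,0}\|\nabla\xi\|_{j-1,0}\lesssim R^{1/2}\|D\xi\|_{j,0}.
\]
Therefore
\begin{equation}\label{K1}
\ddt K_1+c\|(D\xi,\nabla v)\|_{j,0}^2\lesssim R .
\end{equation}

\textbf{Step 2. Estimate for $v_t$.} Let $K_2:=\frac\mu2\|\nabla v\|_{j,0}^2+\frac\chi2\|\nabla r\|_{j,0}^2+(L\xi,v)_j$. Take $\phi=v_t$ and $i=j$. Since $\sigma=\mu v+\chi r+\frac14\mathcal Zh$,
\[
\ddt K_2+\|v_t\|_{j,0}^2=(Lv,v)_j-\chi(\nabla r,\nabla z_t)_j+(f-\tfrac12\nabla\times h,v_t)_j .
\]
Hence
\begin{equation}\label{K2}
\ddt K_2+\tfrac12\|v_t\|_{j,0}^2\lesssim\|\nabla v\|_{j,0}^2+R .
\end{equation}

\textbf{Step 3. Estimates for $Dv$ and $\sqrt\mu\,D\xi$.} Let $K_3:=-(L\xi,z)_{j+1}$. Taking $\phi=z_t$ and $i=j+1$ gives
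\[
\ddt K_3+(Lv,v)_{j+1}=(Lv,r)_{j+1}+(v_t-f,z_t)_{j+1}+(\nabla\sigma,\nabla z_t)_{j+1}.
\]
The middle term is at most $\|v_t-f\|_{j,0}\|z_t\|_{j+2,0}$. Thus
\begin{equation}\label{K3}
\ddt K_3+c\|Dv\|_{j+1,0}^2\lesssim\|v_t\|_{j,0}^2+R .
\end{equation}
Next let $K_4:=\frac{\mu^2}2\|\nabla\xi\|_{j+1,0}^2+\mu(v,\xi)_{j+1}+\frac\mu4(\nabla z,\nabla\xi)_{j+1}$. Taking $\phi=\mu\xi$ and $i=j+1$ gives
\begin{equation}\label{K4}
\ddt K_4+\mu(L\xi,\xi)_{j+1}=\mu\|v\|_{j+1,0}^2+\tfrac\mu4(\nabla(v-r),\nabla v)_{j+1}+\mu(f,\xi)_{j+1}\lesssim R .
\end{equation}

\textbf{Step 4. Conclusion.} Choose $0<c_3\ll c_2\ll1$ and let $K:=K_1+c_2K_2+c_3K_3+K_4$. By \eqref{K1}--\eqref{K4}, $\ddt K+c\sQ_j\lesssim R$. The squares in $K$ control $\mu^2\|\nabla\xi\|_{j+1,0}^2+\|\nabla r\|_{j,0}^2$, so together with $\mathcal H_j$ they are equivalent to $\sE_j$. Each remaining term of $K$ is at most $C\mathcal H_j^{1/2}\sE_j^{1/2}$. Now set $\mathcal L_j:=\mathcal H_j+\kappa K$ and use Lemma \ref{lem:H1}, choosing first $\kappa$ and then $\epsilon_0$ small.
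\end{proof}

\subsection{Energy estimates for the temporal derivatives}

Let $(f,h)\in\Y$. We call data for \eqref{lin} \emph{compatible} if $\xi(0)\in H^{k+2}\cap\V$, $w(0)\in H^{k+1}$, and the values $\partial_t^iv(0)$ computed from the equations lie in $H^{k+1-2i}\cap\V$ for $0\leqslant i\leqslant k/2$. In that case the $i$ times differentiated problem has a solution of the above class with $l=k-2i$. Integrating it in time and using uniqueness, we see that this solution is $\partial_t^iV$. Put
\[
\mathcal J:=\mathcal E_k[V](0)+\|(f,h)\|_\Y .
\]

\begin{lem}\label{lem:time}
For compatible data and $2i+j\leqslant k$,
\[
\sup_{t\geqslant0}\jb t^{k-2i-j}\sE_j[\partial_t^iV]+\int_0^\infty\jb t^{k-2i-j}(\sP_j+\sQ_j)[\partial_t^iV]\,\mathrm dt\lesssim\mathcal J^2 .
\]
\end{lem}

\begin{proof}
Let $l=k-2i$ and $\mathcal L:=\sum_{j=0}^l(\kappa_1\jb t)^{l-j}\mathcal L_j[\partial_t^iV]$. By \eqref{hier}, if $\kappa_1$ is small, the derivative of the weight at level $j$ is absorbed by the dissipation at level $j+1$. So \eqref{lyap} gives
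\[
\ddt\mathcal L+c\sum_j\jb t^{l-j}(\sP_j+\sQ_j)\lesssim a\,\mathcal L^{1/2}+a^2+b^2,
\]
where $a:=\sum_j\jb t^{(l-j)/2}\|\partial_t^if\|_j$ and $b:=\sum_j\jb t^{(l-j)/2}\|\partial_t^ih\|_{j+1}$. By the definition of $\Y$,
\[
\|a\|_{L^2(I_n)}\lesssim\mathcal J\jb n^{-9/8},\qquad\|b\|_{L^2(I_n)}\lesssim\mathcal J\jb n^{-5/8}.
\]
Hence $\|a\|_{L^1}+\|(a,b)\|_{L^2}\lesssim\mathcal J$. Since $\mathcal L(0)\lesssim\mathcal J^2$, integration in time completes the proof.
\end{proof}

\subsection{Energy estimates for the normal derivatives}

Fix $l\leqslant k$. For $0\leqslant m\leqslant l+1$ let
\[
N_m:=\|(D\xi,w)\|_{l+1-m,m},\qquad S_m:=N_m+\|(\nabla v,w_t)\|_{l+1-m,m}+\|(v_t,f)\|_l+\|h\|_{l+1}.
\]

\begin{lem}\label{lem:normal}
Let $0\leqslant m\leqslant l$. If $S_m\in L^2_{\rm loc}$ and $N_{m+1}(0)<\infty$, then
\begin{gather*}
N_{m+1}(t)\lesssim N_m(t)+e^{-ct}N_{m+1}(0)+\int_0^te^{-c(t-\tau)}S_m(\tau)\,\mathrm d\tau,\\
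S_{m+1}\lesssim N_{m+1}+S_m .
\end{gather*}
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to terms whose norm in $H^{l-m,m}$ is at most $CS_m$. The horizontal derivatives of $D\xi$, $w$ and $\nabla v$ are such terms. By \eqref{poin}, so are $\xi$ and $\nabla\xi$. The first equation of \eqref{lin} gives $\|\nabla q\|_{l+1-m,m-1}\lesssim S_m$, so $\nabla_\h q\equiv0$ by Lemma \ref{A:necas}.

Let $Y:=D^2\xi_\h$ and $W:=(\nabla\times w)_\h$. From \eqref{stokes}, from $\xi_t=v$, and from the curl of the spin equation, we get
\begin{equation}\label{ode}
\nu\partial_3^2v_\h+Y+2\chi W\equiv0,\qquad Y_t\equiv B_3^2\partial_3^2v_\h,\qquad W_t+4\chi W\equiv-2\chi\partial_3^2v_\h .
\end{equation}
Eliminating $\partial_3^2v_\h$ yields
\[
\partial_t\begin{pmatrix}Y\\W\end{pmatrix}\equiv\mathsf K\begin{pmatrix}Y\\W\end{pmatrix},\qquad
\mathsf K:=\frac1\nu\begin{pmatrix}-B_3^2&-2\chi B_3^2\\2\chi&-4\chi\mu\end{pmatrix}.
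\]
For $B=\bar B$, the trace of $\mathsf K$ is $-(\bar B_3^2+4\chi\mu)/\nu<0$ and its determinant is $4\chi\bar B_3^2/\nu>0$. Hence $|e^{t\mathsf K}|\lesssim e^{-ct}$, uniformly on the compact interval $0\leqslant\mu\leqslant\mu_0$. For general $B$, multiplication by $\mathsf K$ on $H^{l-m,m}$ changes by $O(\epsilon_0)$, so the exponential bound persists on that space. In addition, $(\partial_t+4\chi)\dv w=\dv h$. Duhamel's formula now bounds $\|(Y,W,\dv w)\|_{l-m,m}$ by the right side of the first assertion.

Modulo $\equiv$, the functions $W$ and $\dv w$ determine $\partial_3w$. Also $B_3\partial_3D\xi_\h\equiv Y$ and $\partial_3D\xi_3\equiv\dv D\xi=\partial_iB_j\partial_j\xi_i\equiv0$. This proves the first assertion. The second follows from the first relation in \eqref{ode}, the identity $\partial_3^2v_3=-\partial_3\dv_\h v_\h$, and the spin equation.
\end{proof}

\begin{pro}\label{pro:lin}
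For $(f,h)\in\Y$ and compatible data, the solution of \eqref{lin} satisfies $\mathcal G[V]\lesssim\mathcal J$.
\end{pro}

\begin{proof}
Let $l$ be even, $2i+l\leqslant k$ and $b:=k-2i-l$. Form $N_m$ and $S_m$ for $\partial_t^iV$. We claim that
\begin{equation}\label{claim}
\sup_t\jb t^{b/2}N_m+|S_m|_b\lesssim\mathcal J\qquad(0\leqslant m\leqslant l+1).
\end{equation}
For any solution of \eqref{lin}, \eqref{basic} and $z=v-r$ give
\begin{align*}
\|(D\xi,w,\nabla v,w_t)\|_{l+1,0}^2&\lesssim\sE_l+\sP_l+\|h\|_{l,1}^2,\\
\mu\|(D\xi,w,\nabla v,w_t)\|_{l+1,0}^2&\lesssim\sP_l+\sQ_l+\|h\|_{l,1}^2 .
\end{align*}
By Lemma \ref{lem:time}, the case $m=0$ of \eqref{claim} therefore reduces to the bound $\big|\,\|\partial_t^{i+1}v\|_l\big|_b\lesssim\mathcal J$. For $l=0$ this bound comes from $\sQ_0$. For $l\geqslant2$ it comes from \eqref{claim} for the pair $(i+1,l-2)$, which has the same $b$. The step from $m$ to $m+1$ is Lemma \ref{lem:normal}, because convolution with $e^{-ct}$ preserves polynomial weights. So \eqref{claim} follows by induction on $l$ and $m$.

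Now take $m=l+1$ in \eqref{claim}. The equation bounds $\|\partial_t^i\nabla q\|_l$, and \eqref{timetrace} bounds $\sup_{I_n}\|\partial_t^iv\|_{l+1}$. Repeated use of \eqref{d3} gives
\[
\mu\|\xi\|_{l+2}\lesssim\mu\|\xi\|_{l+2,0}+\|D\xi\|_{l+1}\lesssim\sE_l[V]^{1/2}+\|D\xi\|_{l+1}.
\]
This controls the terms of $\mathcal G$ with even $j$. Those with odd $j$ follow by interpolation in space.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm1}}

For $U\in\X$ let $JU$ be the collection of the initial values of $\partial_t^i\eta$ for $i\leqslant k/2+1$, of $\partial_t^iw$ for $i\leqslant k/2$, and of $\partial_t^i\nabla q$ for $i<k/2$. The recursion described in Section \ref{sec:main} produces values
\[
\partial_t^iu(0)\in H^{k+1-2i},\qquad\partial_t^{i+1}w(0)\in H^{k-2i},\qquad\partial_t^i\nabla q(0)\in H^{k-1-2i},
\]
with norms at most $C\I$. By (2), the values $\partial_t^iu(0)$ vanish on $\partial\Omega$. Lift $u$, $w_t$ and $\nabla q$ by Lemma \ref{A:trace}, and apply $\mathbb I-\mathbb P$ to the last lift. Then integrate the first two in time, starting from $\eta^0$ and $w^0$, and multiply by a cutoff in $t$. This gives $U_*\in\X$ with the prescribed initial values and $\|U_*\|_\X\lesssim\I$. For large $C_1$, the set
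\[
\mathbb S:=\{U\in\X:\ JU=JU_*,\ \|U\|_\X\leqslant C_1\I\}
\]
is closed and nonempty.

Let $U\in\mathbb S$, and define $(f,h)$ by \eqref{fh}. The triple $U-\Psi(U)$ satisfies the evolution equations of \eqref{lin} at $t=0$, together with their time derivatives of order less than $k/2$. Its first component vanishes on $\partial\Omega$. The divergence of that component is $\det\nabla\zeta-1$, whose time derivatives of order at most $k/2+1$ vanish at $t=0$. Hence the initial data of $U-\Psi(U)$ are compatible for \eqref{lin}, and the corresponding solution $V$ satisfies
\[
JV=J(U-\Psi(U))=J(U_*-\Psi(U_*)).
\]

Set $\Gamma(U):=V+\Psi(U)$. Then $J\Gamma(U)=JU_*$. Proposition \ref{pro:lin} and Lemma \ref{lem:non} give
\[
\|\Gamma(U)\|_\X\leqslant C\I+C(C_1\I)^2,\qquad\|\Gamma(U)-\Gamma(U')\|_\X\leqslant CC_1\I\,\|U-U'\|_\X,
\]
with $C$ independent of $C_1$ and $\mu$. Fix $C_1$ large and then $\delta$ small. Then $\Gamma$ is a contraction of $\mathbb S$. Its fixed point solves \eqref{lag} and satisfies $\mathcal G[U]\lesssim\I$.

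For uniqueness, suppose that another solution agrees with $U$ up to time $t_0$. For a short time after $t_0$ both flow maps are diffeomorphisms, so both solutions yield Lipschitz solutions of \eqref{euler}. Their difference $Z$ in the variables $(\tilde u,\tilde B,\tilde w)$ lies in $L^2$. Since \eqref{diss} is nonnegative and the velocities vanish on $\partial\Omega$,
\begin{equation}\label{uniq}
\ddt\|Z\|_0^2\lesssim\|\nabla(\tilde u,\tilde B,\tilde w)\|_{L^\infty}\|Z\|_0^2 .
\end{equation}
Thus $Z=0$, and the flow maps agree as well. \qed

\subsection{Proof of Theorem \ref{thm2}}

Write $\|U\|_*:=\sup_t\mathcal E_0[U]+\sup_n\|\mathcal D_0[U]\|_{L^2(I_n)}$. Inequality \eqref{lyap} with $j=0$ and Lemma \ref{lem:normal} with $l=0$ show that every solution of \eqref{lin} obeys
\begin{equation}\label{low}
\|V\|_*\lesssim\mathcal E_0[V](0)+\sum_n\|f\|_{L^2(I_n;L^2)}+\|h\|_{L^2(0,\infty;H^1)}.
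\end{equation}
Regard $U^{[0]}$ as a solution of the problem with viscosity $\mu$ and the extra force $-\mu\Delta_{\A}u^{[0]}$. The norm of this force in $L^2(I_n;L^2)$ is at most $C\mu\I\jb n^{-k/2}$, which is summable.

Let a prime denote the difference of the two solutions, so that $d=\|U'\|_*<\infty$. The bounds \eqref{psi} also hold for differences, since $\mathcal B$ is linear. We therefore need to estimate, in $L^2(\Omega)$, differences of the products that appear in Lemma \ref{lem:non}.

In a product without $\nabla^2\eta$, put the primed factor in $L^2$ and the others in $L^\infty$. By \eqref{entry}, the result on $I_n$ is at most $C\I d\jb n^{-9/8}$. For the other products, note that on $I_n$
\[
\|\nabla^2\eta'\|_0\lesssim d_0+\jb nd,\qquad\mu\|\nabla^2\eta'\|_0\lesssim d .
\]
Both solutions satisfy $\|\nabla^2\eta\|_{L^3}\lesssim\I\omega_{3/2}$, $\|\nabla^2\eta\|_{L^\infty}\lesssim\I$, and \eqref{lip} with $\varepsilon=C\I$. So, in $L^2(I_n;L^2)$,
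\begin{align*}
\|\nabla^2\eta'\,\nabla u\|&\lesssim\I(d+d_0)\jb n^{-5/8},\\
\mu\|\nabla^2\eta'\,\nabla u\|+\|\nabla^2\eta\,\nabla u'\|+\|\nabla\eta'\,\nabla^2\eta\,\nabla u\|&\lesssim\I d\jb n^{-5/4}.
\end{align*}
Here we used $\|\nabla u'\|_{L^6}\lesssim\|u'\|_2$. Similarly $\mu\|\psi'\|_2\lesssim\I d$.

The product $\nabla^2\eta'\,\nabla u$ enters $f'$ only with a factor $\mu$. Hence \eqref{low} gives
\[
d\lesssim d_0+\mu\I+\I(d+d_0).
\]
For small $\delta$, the term $\I d$ is absorbed on the left. \qed

\subsection{Proof of Theorem \ref{thm3}}

We first show that every field near $\bar B$ is frozen to an equilibrium. The question goes back to Parker \cite{Pa}, and a formal perturbation argument in the force-free case was given by van Ballegooijen \cite{vB}. As in the work of Ebin--Marsden \cite{EM} on the Euler equations, the apparent loss of a derivative is only a gradient. Write $\bar D:=\bar B\cdot\nabla$ and $N:=k+6$.

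\begin{pro}\label{pro:eq}
Let $\dv\tilde B^0=0$, and let $\varepsilon:=\|\tilde B^0-\bar B\|_N$ be small. There are an equilibrium $B$ and a volume-preserving diffeomorphism $\zeta^0=\id+\eta^0$, with $\eta^0|_{\partial\Omega}=0$, such that \eqref{frozen} holds and $\|(B-\bar B,\eta^0)\|_N\lesssim\varepsilon$.
\end{pro}

\begin{proof}
We use the spaces
\[
\mathcal X:=\{\vartheta\in H^N:\bar D\vartheta\in H^N\},\qquad\mathcal Y:=\{\bar DF+\nabla\pi:F,\pi\in H^N\},
\]
the second with the infimum norm. Integration along $\bar B$ shows that $H^N\subset\mathcal Y$. Let $\mathcal X_0$ be the subspace of those $\gamma\in\mathcal X$ with $\gamma=0$ and $\partial_3\gamma_3=0$ on $\partial\Omega$.

\textbf{Step 1. Straightening $\tilde B^0$.} Put $\bar a:=\bar B_\h/\bar B_3$ and $a:=\tilde B^0_\h/\tilde B^0_3-\bar a\in H^N$. Solve
\[
\partial_3e+(\bar a+a)\cdot\nabla_\h e=-a,\qquad e|_{x_3=0}=0 .
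\]
The transport estimate in $H^N(\mathbb R^2)$, with $x_3$ as time, gives $\|e\|_{N,0}\lesssim\varepsilon$. Multiplication by $a$ is bounded on $H^{N-1-m,m}$ for $0\leqslant m<N$. Indeed, the derivatives of $a$ of order at most $N-2$ are bounded, those of order $N-1$ lie in $L^\infty_{x_3}L^2_{x_\h}$, and $H^{2,0}\subset L^2_{x_3}L^\infty_{x_\h}$. The equation and induction on $m$ then give $\|e\|_N\lesssim\varepsilon$.

Let $\Phi=\id+\varphi$ be the inverse of $\id+(e,0)$, and let $\rho:=\tilde B_3^0\circ\Phi/\bar B_3$. By the equation for $e$ and Lemma \ref{A:comp},
\begin{equation}\label{Phi}
\tilde B^0\circ\Phi=\rho\bar D\Phi,\qquad\varphi_3=0,\qquad\|\varphi\|_{\mathcal X}+\|\rho-1\|_N\lesssim\varepsilon .
\end{equation}

\textbf{Step 2. The linear problem.} We construct a bounded operator $\mathcal T:\mathcal Y\to\mathcal X\cap\V$ such that $\bar D^2\mathcal TY+Y$ is a gradient. Note that $\mathcal X\cap\V\subset\mathcal X_0$.

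For $Y=\bar DF+\nabla\pi$, solve $(\bar D\xi+F,\bar D\phi)_0=0$ for all $\phi\in\V$, with $\xi$ in the completion of $\V$ under $\|\bar D\cdot\|_0$. The solution depends only on $Y$. The problem commutes with $\Lambda$, so $\|\bar D\xi\|_{N,0}\leqslant\|F\|_{N,0}$, and in particular $\xi\in\V$.

The field $F_1:=\bar D\xi+F$ satisfies $\bar DF_1=\nabla q$ for some $q$, and $\dv F_1=\dv F$. Suppose that $F_1\in H^{N-m,m}$ with $m<N$. Lemma \ref{A:necas} gives $\nabla_\h q\in H^{N-m-1,m}$. The two equations then put $\partial_3F_1$ in the same space, so $F_1\in H^{N-m-1,m+1}$. By induction $\|\bar D\xi\|_N\lesssim\|F\|_N$, and integration along $\bar B$ bounds $\|\xi\|_N$. Set $\mathcal TY:=\xi$.

\textbf{Step 3. The force.} For $\theta=\id+\vartheta$ with $\vartheta\in\mathcal X$, put $b:=\rho\bar D\theta$ and
\[
E:=(\nabla\theta)^\top\rho\bar Db-\tfrac12\nabla|b|^2=\Big(\sum_i\nabla b_i\times\nabla\theta_i\Big)\times\rho\bar B .
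\]
Let $b':=b-\bar B=(\rho-1)\bar B+\rho\bar D\vartheta\in H^N$. By Lemma \ref{A:grad}, the sum equals $\nabla\times\alpha$, where $\alpha:=b'+\sum_i\mathcal R(b_i',\vartheta_i)\in H^N$. The same lemma gives $\rho\nabla\alpha_i-\nabla\alpha_i'\in H^N$ for $\alpha_i':=\alpha_i+\Pi(\rho-1,\alpha_i)$. Hence
\[
E=\rho\bar D\alpha-\rho\bar B_i\nabla\alpha_i\ \in\ \bar D\alpha'-\nabla(\bar B\cdot\alpha')+H^N .
\]
So $E$ is a bounded polynomial map of $(\vartheta,\rho-1)\in\mathcal X\times H^N$ into $\mathcal Y$. We can write
\[
E=\bar D^2\vartheta-\nabla(\bar B\cdot\bar D\vartheta)+E_1(\vartheta),
\]
where every term of $E_1$ either contains a factor $\rho-1$ or is at least quadratic in $\vartheta$.

\textbf{Step 4. The fixed point.} We look for $\theta=\Phi+\gamma$ with $\gamma\in\mathcal X_0$. As in \eqref{Gdef},
\[
\det\nabla\theta-\det\nabla\Phi=\dv(\gamma+G_1),\qquad G_1:=\int_0^1\At(\varphi+s\gamma)^\top\gamma\,\mathrm ds .
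\]
The function $g_1:=\dv G_1=\int_0^1\At_{ij}(\varphi+s\gamma)\partial_j\gamma_i\,\mathrm ds$ satisfies $g_1,\bar Dg_1\in H^{N-1}$. On $\partial\Omega$, the only possibly nonzero entries of $\nabla\gamma$ are $\partial_3\gamma_1$ and $\partial_3\gamma_2$. Their coefficients $\At_{13}$ and $\At_{23}$ vanish there, because $\varphi_3+s\gamma_3=0$ on $\partial\Omega$. Thus $g_1|_{\partial\Omega}=0$. By Lemma \ref{lem:B}, $\psi_1:=-\mathcal BG_1$ is a bounded polynomial map of $(\varphi,\gamma)$ into $\mathcal X_0$, and it is at least quadratic. Therefore
\[
\gamma\mapsto\psi_1+\mathcal T\big(E_1(\varphi+\gamma)+\bar D^2(\varphi+\psi_1)\big)
\]
is a contraction of a ball of radius $C\varepsilon$ in $\mathcal X_0$. At its fixed point, $\det\nabla\theta=\det\nabla\Phi$ and $E$ is a gradient.

Set $B:=b\circ\theta^{-1}$ and $\zeta^0:=\Phi\circ\theta^{-1}$. Then $\zeta^0$ preserves volume and fixes $\partial\Omega$ pointwise. For any function $F$ we have $(B\cdot\nabla F)\circ\theta=\rho\bar D(F\circ\theta)$. Taking $F=\zeta^0$ and using \eqref{Phi} gives \eqref{frozen}, and hence also $\dv B=0$. Taking $F=B$ shows that $(\nabla\theta)^\top(B\cdot\nabla B)\circ\theta$ is a gradient, so $B\cdot\nabla B$ is a gradient too. The bounds follow from Lemma \ref{A:comp}.
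\end{proof}

To prove Theorem \ref{thm3}, take $B$ and $\zeta^0$ from Proposition \ref{pro:eq}, and put $(u^0,w^0):=(\tilde u^0,\tilde w^0)\circ\zeta^0$. Since $H^{k+6}\subset C^{k+4}$, we have $\|B-\bar B\|_{C^{k+4}}+\I\lesssim\I_1$. The relation $\partial_t^iu=((\partial_t+\tilde u\cdot\nabla)^i\tilde u)\circ\zeta$ turns the Eulerian compatibility conditions into (2). So Theorem \ref{thm1} applies.

By \eqref{poin}, $\|\eta(t)\|_{k+1}\lesssim\I_1$ for all $t$, and Lemma \ref{A:comp} lets us return to Eulerian variables. We have
\[
(\tilde B-B)\circ\zeta=D\eta+B-B\circ\zeta,\qquad\|B\circ\zeta-B\|_{j+1}\lesssim\|\eta\|_{j+1}\lesssim\|D\eta\|_{j+1}.
\]
The decay estimate now follows from \eqref{decay}, and uniqueness from \eqref{uniq}. \qed

\subsection{Proof of Proposition \ref{pro:sharp}}

The construction of solutions of \eqref{lin} at the start of Section \ref{sec:energy} does not use $\bar B_3\neq0$. Take $\xi(0)=0$, $v(0)=v^0$ and $w(0)=\frac12\nabla\times v^0$, where $v^0$ is divergence free, lies in every $H^m$, and vanishes near $\partial\Omega$. These data are compatible to all orders, and $v_t(0)=w_t(0)=0$.

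The energy $\mathsf e:=\|(D\xi,v,w)\|_0^2$ obeys $\mathsf e'=-\frac1{2\chi}\|w_t\|_0^2$. The same law for $\partial_tV$ gives $\|w_t\|_0\leqslant\|Dv^0\|_0$. Hence
\begin{equation}\label{lower}
\mathsf e(T)\geqslant\mathsf e(0)-\frac T{2\chi}\|Dv^0\|_0^2 .
\end{equation}
Integrating $\nabla\times v=2w+w_t/(2\chi)$ in time gives, for $T\geqslant1$,
\begin{equation}\label{lower2}
\|\nabla\times\xi(T)-T\nabla\times v^0\|_0\lesssim T^2\|Dv^0\|_0 .
\end{equation}

(1) Fix $0\neq\varphi\in C_c^\infty(0,1)$, and let
\[
v^0:=\varphi(y_3)\,(-\partial_2\phi,\partial_1\phi,0)(y_\h-y_3\bar B_\h/\bar B_3),\qquad\|v^0\|_0=1,
\]
where the Fourier transform of $\phi$ is supported in $\{K\leqslant|\kappa|\leqslant2K\}$. The evolution preserves this support. We have $\|Dv^0\|_0\lesssim1$, $\mathsf e(0)\approx K^2$ and $\I\approx K^{k+2}$. Take $K=C_2\sqrt T$ with $C_2$ large. Then \eqref{lower} gives
\[
\|(D\xi,v,w)(T)\|_{j+1}\gtrsim K^{j+2}\approx T^{-(k-j)/2}\I .
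\]
With $K=C_2T$ instead, \eqref{lower2} gives $\|\xi(T)\|_{k+2}\gtrsim TK^{k+2}\approx T\I$.

(2) Let $v^0:=\varphi(y_3)(-\partial_2\phi,\partial_1\phi,0)(y_\h)$ with $\|v^0\|_0=1$, where the Fourier support of $\phi$ lies in $\{1\leqslant|\kappa|\leqslant2,\ |\kappa\cdot\bar B_\h|\leqslant1/T\}$. Then $\I\approx\mathsf e(0)\approx1$ and $\|Dv^0\|_0\leqslant1/T$. The claim follows from \eqref{lower}. \qed

\appendix
\section{Analysis tools}

The first four lemmas are standard.

\begin{lem}[Helmholtz projection and Stokes operator; see \cite{AW}]\label{A:stokes}
The space $L^2(\Omega)^3$ is the orthogonal sum of the closure of $\V$ and the gradients that lie in $L^2$. The projection $\mathbb P$ is bounded on each $H^m$, and
\[
\|(\mathbb I-\mathbb P)G\|_{m+1}\lesssim\|\dv G\|_m+\|G\|_0\qquad(G\in H^1_0).
\]
The operator $-\mathbb P\Delta$ is positive and self-adjoint with domain $H^2\cap\V$. It therefore has maximal $L^2$-regularity for initial data in $\V$. Both operators commute with $\Lambda$.
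\end{lem}

\begin{lem}[Lions' lemma; see {\cite[Chapter III]{DL}}]\label{A:necas}
Let $m\geqslant0$. If $a,\nabla a\in H^{m-1}$, then $a\in H^m$ and $\|a\|_m\lesssim\|(a,\nabla a)\|_{m-1}$. Applied to $a=\Lambda^j\nabla_\h q$, this gives
\[
\|\nabla_\h q\|_{j,m}\lesssim\|\nabla q\|_{j+1,m-1}.
\]
\end{lem}

\begin{lem}[Traces in time; see {\cite[Chapters 1 and 4]{LM}}]\label{A:trace}
For $m\geqslant0$,
\begin{equation}\label{timetrace}
\sup_{I_n}\|a\|_{m+1}\lesssim\|a\|_{L^2(I_n;H^{m+2})}+\|a_t\|_{L^2(I_n;H^m)}.
\end{equation}
Conversely, let $a_i\in H^{m+2(l-i)-1}$ for $0\leqslant i<l$. There is a function $a$ with $\partial_t^ia(0)=a_i$ for $i<l$ and $\partial_t^ia\in L^2(0,1;H^{m+2(l-i)})$ for $i\leqslant l$. Its norms are bounded by those of the $a_i$. If $m=0$ and every $a_i$ vanishes on $\partial\Omega$, then $a$ can be chosen to vanish there.
\end{lem}

\begin{lem}[Composition; cf.\ \cite{EM}]\label{A:comp}
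Let $N\geqslant3$. Suppose that $\vartheta$ is small in $H^N$ and $\vartheta_3|_{\partial\Omega}=0$. Then $\theta=\id+\vartheta$ is a diffeomorphism of $\overline\Omega$, and $\|\theta^{-1}-\id\|_N\lesssim\|\vartheta\|_N$. Composition with $\theta$ or $\theta^{-1}$ is uniformly bounded on $H^m$ for $0\leqslant m\leqslant N$.
\end{lem}

\begin{lem}\label{A:grad}
Let $N\geqslant3$. There are bounded bilinear maps $\Pi:H^N\times H^N\to H^N$ and $\mathcal R:H^N\times H^N\to(H^N)^3$ such that $a\nabla b=\nabla\Pi(a,b)+\mathcal R(a,b)$.
\end{lem}

\begin{proof}
Extend $a$ and $b$ to $\mathbb R^3$, and let $\Pi:=-(1-\Delta)^{-1}\dv(a\nabla b)$. Then
\[
a\nabla b-\nabla\Pi=(1-\Delta)^{-1}\big(a\nabla b+\nabla\times(\nabla a\times\nabla b)\big).
\]
Both $\Pi$ and this expression lie in $H^N$, because $H^{N-1}$ is an algebra.
\end{proof}

\end{document}
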